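# Fixed-Parameter Tractable Inference for Recursive Probabilistic Programs with Integer Registers, via Reusable Coresets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peterseim and Lopuhaä-Zwakenberg gave a fixed-parameter inference algorithm for Boolean, non-recursive probabilistic programs. We give a randomised approximation scheme for a class of infinite-state programs. These may be recursive and may use any number of unbounded integer counters, with linear assertions anywhere in the code. The scheme estimates the probability that an assertion fails, with relative error $\varepsilon$ and additive error $2^{-d}$, accounting for all runs with up to $T$ calls. For bounded treewidth, its running time is polynomial in the program size, $1/\varepsilon$, $d$ and $\log T$. We also obtain a polynomial-time approximation scheme for zero-reachability in probabilistic multi-counter automata of arbitrary dimension.

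The main tool is a sparsification theorem. Every distribution on integer vectors of bounded bit length has a polynomial-size reweighted subsample that can replace it in exponentially many independent places at once, while preserving the probability of every union of exponentially many threshold tests.

## 1 Introduction

### 1.1 Probabilistic programs with registers

A *discrete probabilistic program* (DPP) is built from coin flips, Boolean connectives, observations and function calls [13]. Peterseim and Lopuhaä-Zwakenberg [20] proved that inference for DPPs takes polynomial time if every function has bounded treewidth and the acceptance probability is at least inverse exponential.

Models of cost, energy or load also need integers, and many need recursion. We therefore allow recursive calls and add global integer *registers* $x_1,\dots,x_c$. The following program describes $2^m$ steps of a queue.

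```
f_0() :=                                  f_{i+1}() :=      (i < m)
  let a = flip(0.4);                        f_i();
  let b = flip(0.5);                        f_i()
  if a then x1 := x1 + 1000000;
  if b then x1 := max(x1 - 900001, 0);
  x2 := max(x2, x1 - 1000000000)
```

The last line of $f_0$ acts as an assertion: $x_2$ ends positive exactly if the queue length $x_1$ ever exceeds $10^9$. Any list of linear assertions on counters can be expressed in this way, with one register per linear form and a last register that records failure.

### 1.2 The assertion problem

Let $p$ be the probability that $x_c$ ends positive, conditioned on termination and on the Boolean observations. Computing $p$ exactly includes counting knapsack solutions, so we approximate it. Since failures are often rare, we ask for relative error down to an exponentially small cut-off.

**Problem 1.** Given a program, $\varepsilon\in(0,1)$ and $d\ge1$, compute $\tilde p$ with $|\tilde p-p|\le\varepsilon p+2^{-d}$.

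Two direct approaches take exponential time. Passing registers as Boolean arguments makes the treewidth grow with their total number of bits. Simulation fails because a single run can be exponentially long, and because $p$ can be exponentially small.

The problem is already difficult for finite-state control. Comparing the probability that a Markov chain stays within a budget with a given threshold is PP-hard [10]. Haase, Kiefer and Lohrey [11] treat multi-dimensional costs and obtain upper bounds in the counting hierarchy. For an automaton of size $n$ with $c$ counters, Brázdil et al. [2, Theorem 2] approximate the probability that some counter reaches zero, with absolute error $\varepsilon$, in time $(\exp(n)\log(1/\varepsilon))^{O(c\cdot c!)}$.

### 1.3 Contributions

Let $k$ be the largest treewidth of a function. Only Boolean variables count towards $k$.

**Main result 2** (Theorem 14 paraphrased). For programs of size $n$ with any number of counters and linear assertions, Problem 1 can be solved in randomised time
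$$2^{O(k)}\,(nd\log(2T)/\varepsilon)^{O(1)},$$
up to a further error of twice the posterior probability of making more than $T$ calls. For non-recursive programs, this error and the factor $\log(2T)$ can be omitted.

The theorem also covers resets, saturation, and registers that read one another through maxima in an acyclic pattern. The running time does not depend on the acceptance probability. Registers cannot influence the Boolean control flow.

Unlike the algorithm of [20], ours is randomised and is polynomial in $1/\varepsilon$ rather than in $\log(1/\varepsilon)$. Proposition 15 shows that the dependence on $1/\varepsilon$, the cut-off $2^{-d}$ and acyclicity are all necessary unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

### 1.4 Idea of proof

Like [20], we compute a summary of each program part from the summaries of its sub-parts. An exact summary is now a distribution on exponentially many integer vectors, so it has to be compressed.

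Approximation schemes for knapsack [8] and for counting the words of a nondeterministic automaton [1] also compress intermediate results. They can afford an inverse-polynomial error in each of polynomially many steps. Here a summary may be used $2^n$ times, and adding up the errors gives no useful bound. Our main technical result is a compression whose total error stays small.

**Main result 3** (Theorem 9 paraphrased). Every distribution $\mu$ on $\mathbb Z^D$ with $\ell$-bit values and probabilities has an efficiently computable reweighted subsample $\hat\mu$ of size $(D\ell/\varepsilon)^{O(1)}$ such that
$$|\hat\mu^N(A)-\mu^N(A)|\le\varepsilon\mu^N(A)+2^{-\ell}.$$
This holds simultaneously for all $N\le2^\ell$ and all unions $A$ of up to $2^\ell$ tests, where a test adds one coordinate from each of the $N$ samples and compares the sum with a threshold.

We call $\hat\mu$ a *reusable coreset*. It matches truncated means and second moments of each coordinate exactly, at every scale, and it matches the dependence between coordinates by random sampling. After smoothing $A$, exact matching cancels the first-order error in each sample. The remaining errors, summed over all $N$ samples, are bounded independently of $N$.

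The construction combines Carathéodory recombination and balanced sampling [17, 4] with sensitivity sampling [16]. The smoothing is the soft maximum used in high-dimensional central limit theorems [3]. We control its error with Kane's argument for intersections of halfspaces [14] and Peres's grouping of coordinates [19]. Invariance principles for polytopes [12, 18] are related, and give additive errors. We need relative errors for an arbitrary distribution with dependent coordinates.

### 1.5 Further applications of coresets

The method approximates the zero-reachability probability of [2], over an infinite horizon, in time polynomial in the dimension (Corollary 16). It also contains the approximation scheme for #NFA of Arenas et al. [1] as a special case.

## 2 Syntax: register programs

There are registers $x_0,\dots,x_c$, all initially $0$. The register $x_0$ is never written.

**Definition 4.** An *instruction* is an assignment
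$$x_j:=\max_{i\in I}\,(x_i+a_i),$$
where $1\le j\le c$, $\varnothing\ne I\subseteq\{0,\dots,j\}$, and the $a_i$ are integers written in binary.

**Definition 5.** A *register program* is a finite list of functions, including a main function without inputs. A function has Boolean inputs, a list of lines, and Boolean outputs. A line is one of:

1. $\mathtt{let}\ y=g(\mathbf b)$, where $g$ is $\land$, $\lor$, $\lnot$, or $\mathtt{flip}(q)$ with $q\in[0,1]$ rational;
2. $\mathtt{observe}(b)$;
3. $\mathtt{if}\ b\ \mathtt{then}\ \iota$, where $\iota$ is an instruction;
4. $\mathtt{let}\ \mathbf y=\mathtt{if}\ b\ \mathtt{then}\ f(\mathbf b')$, where $f$ is any function of the program.

Every Boolean variable is an input or is defined once, before its uses. In (4), a false guard skips the call and sets all of $\mathbf y$ to false. An omitted guard stands for $\mathtt{flip}(1)$.

We use four parameters.

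- The *size* $n$ is the length of the encoding.
- The *treewidth* $k$ is the largest treewidth of the primal graph of a function. As in [20], this graph joins two Boolean variables if they share a line, are both inputs, or are both outputs.
- The *register depth* $h$ is the length of a longest path in the graph that has an edge $i\to j$ whenever $i<j$ and some instruction for $x_j$ reads $x_i$. We write $i\preceq j$ if $j$ is reachable from $i$, including $i=j$.
- The *effect count* $r$ is the largest number of lines of kinds (3) and (4) in one function.

Our algorithm needs only one of $h$ and $r$ to be bounded. Counters with increments, resets, saturation from below and assertions have $h\le2$.

## 3 Semantics: runs and max-plus matrices

A *run* of a function is a finite tree. Its root is a valuation of the function's variables that respects the connectives and the skipped calls. For each call with a true guard, the root has a child, which is a run of the callee with matching inputs and outputs. The number of *calls* of a run is its number of nodes.

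The *weight* of a run is the product of the probabilities of its coin outcomes, or $0$ if an observation fails. We assume that the total weight $p_{\rm acc}$ of the runs of the main function is positive. Dividing by it gives the posterior $\mathbb P$.

Each run executes a word of instructions, in program order. Put
$$p=\mathbb P(x_c>0\text{ after this word}),\qquad \delta_T=\mathbb P(\text{more than }T\text{ calls}).$$

A word $u$ acts on the registers through a matrix $M(u)$ over $\mathbb Z\cup\{-\infty\}$: the new value of $x_j$ is $\max_i(x_i+M(u)_{ij})$. We have
$$M(uv)_{ij}=\max_l\big(M(u)_{il}+M(v)_{lj}\big),$$
and $M(u)_{ij}$ is finite only if $i\preceq j$.

## 4 Word circuits

A tree decomposition may group lines that are not consecutive. A program part therefore produces a tuple of words, to be interleaved with others later. We describe this by an acyclic, weighted form of multiple context-free grammar [21].

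**Definition 6.** A *word circuit* is an acyclic circuit in which each gate has an arity $a\ge0$ and denotes a formal sum of $a$-tuples of instruction words, with positive rational weights. There are three kinds of gate.

1. A *leaf* holds one weighted tuple.
2. A *sum* adds two gates of equal arity.
3. A *product* combines tuples $(u_1,\dots,u_{a'})$ and $(v_1,\dots,v_{a''})$ from two gates by a fixed pattern, and multiplies their weights. Each component of the result is a possibly empty concatenation of some of these words. Across the result, every $u_i$ and $v_i$ occurs once, the $u_i$ occur in order, and so do the $v_i$.

The output gate has arity $1$. We write $p_{\mathcal C}$ for the fraction of its weight carried by words after which $x_c>0$.

A *derivation* starts at the output, and follows one child of each sum and both children of each product. If the circuit has encoding length $s$, a derivation is a tree with fewer than $2^s$ nodes.

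**Lemma 7.** Given a register program and $T\ge1$ with $\delta_T<1$, one can construct a word circuit in time $2^{O(k)}(n\log(2T))^{O(1)}$ with the following properties. Its gates have arity at most $r+2$. Its output is the weighted sum of the words of a set of runs that contains all runs with at most $T$ calls.

The proof is in Appendix A.

A *chain* is a sequence of register indices that is non-decreasing for $\preceq$. It changes value at most $h$ times, so the number of chains of length $L\ge1$ is at most
$$\min\{(c+1)^L,\ ((c+1)L)^{h+1}\}.\tag{1}$$

The *feature vector* of a tuple $(u_1,\dots,u_a)$ has one coordinate for each chain $(i_1,j_1,\dots,i_a,j_a)$, with value
$$M(u_1)_{i_1j_1}+\dots+M(u_a)_{i_aj_a}.$$
We replace the value $-\infty$ by $-8^s$. For $a=0$ there is one coordinate, equal to $0$.

A *test* on $(\mathbb Z^D)^N$ is a condition
$$z_1(\alpha_1)+\dots+z_N(\alpha_N)>t,$$
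where $\alpha_1,\dots,\alpha_N$ are coordinates and $t\in\mathbb Z$.

**Lemma 8.** Fix a derivation in which a gate $g$ occurs $N$ times. Replace the tuples at these occurrences by arbitrary tuples derivable at $g$, with feature vectors $z_1,\dots,z_N$. Then the event $x_c>0$ is a union of at most $2^{s^{O(1)}}$ tests on $(z_1,\dots,z_N)$.

*Proof.* Let $g$ have arity $a$. By acyclicity, no occurrence of $g$ lies below another. The final word is thus $t_0u_1t_1\cdots u_Jt_J$, where $J=aN$, the $t_e$ are fixed, and the components of each occurrence appear in order among the $u_e$.

Expand the matrix product. The final value of $x_c$ is a maximum, over chains $(i_1,j_1,\dots,i_J,j_J)$, of a constant plus $\sum_eM(u_e)_{i_ej_e}$. Discard the chains whose constant is $-\infty$. For each remaining chain, grouping the terms by occurrence gives one feature from each $z_i$.

The finite terms together have absolute value less than $s4^s\le8^s$, since the word has fewer than $s2^s$ instructions. Hence replacing $-\infty$ by $-8^s$ does not change whether a sum is positive. The number of chains is bounded by (1). ∎

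## 5 A coreset algorithm

Distributions are given as lists of atoms with rational masses, and two atoms may carry the same vector. A distribution is *$\ell$-bounded* if its atoms lie in $[-2^\ell,2^\ell]^D$ and have mass at least $2^{-\ell}$. An *$\ell$-event* is a union of at most $2^\ell$ tests on $(\mathbb Z^D)^N$, for some $N\le2^\ell$. We write $\pi(f)$ for the expectation of $f$ under $\pi$.

**Theorem 9.** There is a randomised algorithm that, given an $\ell$-bounded distribution $\mu$ on $\mathbb Z^D$ and $\varepsilon\in(0,1)$, returns a distribution $\hat\mu$ on at most $(D\ell/\varepsilon)^{O(1)}$ atoms of $\mu$. With probability at least $1-2^{-\ell}$, all $\ell$-events $A$ satisfy
$$|\hat\mu^N(A)-\mu^N(A)|\le\varepsilon\mu^N(A)+2^{-\ell}.$$
The running time is polynomial in the input length, $\ell$ and $1/\varepsilon$.

The proof has five steps.

- **Section 5.1** lists the statistics that $\hat\mu$ preserves exactly.
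- **Section 5.2** replaces $A$ by a smooth function.
- **Section 5.3** studies how this function depends on one sample.
- **Section 5.4** constructs $\hat\mu$.
- **Section 5.5** sums the errors over all samples.

The three lemmas of this section are proved in Appendix B.

Let $C$ be a sufficiently large absolute constant. Increasing $\ell$ or decreasing $\varepsilon$ strengthens the conclusion, so we assume $\varepsilon\le1/2$ and $\ell\ge C+\log_2(D/\varepsilon)$. It then suffices to prove the bound $O(\varepsilon)\mu^N(A)+O(4^{-\ell})$.

### 5.1 Admissible distributions

Let $q_\alpha$ be a median of coordinate $\alpha$ under $\mu$. A *scale* is a power of two in $[2^{-\ell},4^\ell]$. A *type* is a pair $\tau=(\alpha,\lambda)$ of a coordinate and a scale. The set $\mathcal T$ of types has size $(3\ell+1)D$. Define
$$y_\tau(z)=\frac{z(\alpha)-q_\alpha}{\lambda},\qquad b_\tau=\max\{-1,\min\{1,y_\tau\}\},\qquad v_\tau=\mu(b_\tau^2).$$
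For an atom $z$, and with $Z\sim\mu$, put
$$\sigma(z)=\sum_\alpha\left(\frac1{\Pr[Z(\alpha)\ge z(\alpha)]}+\frac1{\Pr[Z(\alpha)\le z(\alpha)]}\right).$$

A distribution on the atoms of $\mu$ is *admissible* if it gives the same expectation as $\mu$ to each of
$$b_\tau,\qquad b_\tau^2,\qquad \mathbf 1[z(\alpha)\ge q_\alpha],\qquad \mathbf 1[z(\alpha)\le q_\alpha],\qquad\sigma.$$
The admissible distributions form a polytope containing $\mu$, defined by non-negativity and $O(|\mathcal T|)$ linear equations.

We fix the parameters
$$\Lambda=3\ell,\qquad G=\lceil C\ell/\varepsilon^2\rceil,\qquad K=CG\Lambda^2,\qquad\eta=\frac{\varepsilon}{K|\mathcal T|}.$$

### 5.2 Smoothing an event

Let $A$ be an $\ell$-event with at least one test, and write its $j$-th test as $\sum_iz_i(\alpha_{ij})>t_j$. Put
$$V_j(\lambda)=\sum_{i=1}^Nv_{(\alpha_{ij},\lambda)}.$$
Let $\lambda_j$ be the smallest scale with $V_j(\lambda_j)\le K$. It exists because $V_j(4^\ell)\le N4^{1-\ell}\le K$. Set $\tau_{ij}=(\alpha_{ij},\lambda_j)$, and define
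$$Y_j=\frac{\sum_iz_i(\alpha_{ij})-t_j-\frac12}{\lambda_j},\qquad H=\sum_je^{Y_j},\qquad\Psi=\frac H{1+H}.$$
Then $A=\{\max_jY_j>0\}$, and $Y_j$ equals $\sum_iy_{\tau_{ij}}(z_i)$ plus a constant.

**Lemma 10.** Every admissible $\pi$ satisfies
$$|\pi^N(\Psi)-\pi^N(A)|\le\varepsilon\pi^N(A)+O(4^{-\ell}).$$

### 5.3 Dependence on one sample

Fix all samples but one. Collecting the tests by the type that they use on the remaining sample $z$, we find that $\Psi$ has the form
$$f_W(z)=\frac{H_W(z)}{1+H_W(z)},\qquad H_W(z)=\sum_\tau W_\tau e^{y_\tau(z)},$$
for some $W\in[0,\infty)^{\mathcal T}$. This family has only $|\mathcal T|$ parameters, however many tests there are.

Put $\omega_\tau=W_\tau/(1+\sum_{\tau'}W_{\tau'})$, and define two functions of $z$:
$$E_W=\sum_\tau b_\tau^2\,\min\big\{1,\ \omega_\tau\max\{1,e^{y_\tau}\}\big\},\qquad F_W=\sum_\tau\frac{W_\tau e^{y_\tau}}{1+H_W}\,(b_\tau^2+v_\tau).$$
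The first bounds the non-linear part of $f_W$. The second is easy to sum over the $N$ samples.

**Lemma 11.** For every $W$ and every admissible $\pi$:

1. there is an affine combination $L_W$ of the $b_\tau$, depending only on $W$, with $|f_W-L_W|\le200E_W$ pointwise;
2. $\pi(E_W)\le18|\mathcal T|\,\pi(F_W)$;
3. $\pi(E_W)\le2D(\ell+1)\,\mu(E_W)$.

### 5.4 Constructing the coreset

Write $\mu$ as a convex combination of vertices of the polytope of admissible distributions. Draw $R$ of these vertices independently, with probabilities given by their coefficients, and let $\hat\mu$ be their average. Then $\hat\mu$ is admissible.

**Lemma 12.** For a suitable $R=(D\ell/\varepsilon)^{O(1)}$, this construction takes polynomial time and $\hat\mu$ has $O(R|\mathcal T|)$ atoms. With probability at least $1-2^{-\ell}$,
$$|\hat\mu(f_W)-\mu(f_W)|\le\eta\,\pi(E_W)+8^{-\ell}$$
for all $W$ and all convex combinations $\pi$ of $\mu$ and $\hat\mu$.

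### 5.5 Proof of Theorem 9

Suppose that the conclusion of Lemma 12 holds, and let $A$ be any $\ell$-event. For $t\in[0,1]$, put
$$\pi_t=(1-t)\mu+t\hat\mu,\qquad\Phi(t)=\pi_t^N(\Psi).$$
As a function of $z_i$, we have $\Psi=f_{W^i}(z_i)$, where
$$W^i_\tau=\sum_{j:\,\tau_{ij}=\tau}e^{Y_j-y_\tau(z_i)}$$
depends only on the other samples. Taking expectations under $\pi_t^N$, the product rule gives
$$\Phi'(t)=\sum_{i=1}^N\mathbb E\big[\hat\mu(f_{W^i})-\mu(f_{W^i})\big].$$
By Lemmas 12 and 11(2),
$$|\Phi'(t)|\le18\eta|\mathcal T|\ \mathbb E\sum_iF_{W^i}(z_i)+N8^{-\ell}.\tag{2}$$

Exchanging the sums over samples and tests yields
$$\sum_iF_{W^i}(z_i)=\sum_j\frac{e^{Y_j}}{1+H}\,\Gamma_j,\qquad\Gamma_j=V_j(\lambda_j)+\sum_ib_{\tau_{ij}}(z_i)^2.$$
The last sum has independent terms in $[0,1]$. Its mean is $V_j(\lambda_j)\le K$, since $\pi_t$ is admissible. By Chernoff's bound, all $\Gamma_j$ are at most $3K$, except with probability $2^\ell e^{-K/3}$. They never exceed $2N$. Therefore
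$$\mathbb E\sum_iF_{W^i}(z_i)\le3K\Phi(t)+O(4^{-\ell}).$$

Substituting into (2) gives $|\Phi'(t)|\le54\varepsilon\Phi(t)+O(4^{-\ell})$. By Grönwall's inequality,
$$|\Phi(1)-\Phi(0)|\le O(\varepsilon)\Phi(0)+O(4^{-\ell}).$$
Applying Lemma 10 to $\mu$ and to $\hat\mu$ completes the proof. ∎

## 6 Applications of coresets

### 6.1 Evaluating word circuits

**Theorem 13.** Let $\mathcal C$ be a word circuit of size $s$ and register depth $h$, whose gates have arity at most $a$. In randomised time
$$s^{O(1+\min\{h,a\})}\,(d/\varepsilon)^{O(1)}$$
one can compute $\tilde p$ such that $|\tilde p-p_{\mathcal C}|\le\varepsilon p_{\mathcal C}+2^{-d}$ with probability at least $1-2^{-d}$.

*Proof.* Let $\beta$ be a sufficiently large polynomial in $s$, $d$ and $\log(1/\varepsilon)$.

*Normalisation.* A random derivation with the correct law is obtained by choosing, at each sum, a child with probability proportional to its total weight. Compute these weights in floating-point arithmetic with $\beta+O(s)$ bits of mantissa. The exponents have polynomial length.

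All weights are positive. Hence the error in the logarithm of a weight is at most the sum of the errors at the children, plus one rounding error, and rounding errors grow by a factor of at most $2^s$. We can thus approximate each choice probability within $2^{1-\beta}$ by a multiple of $2^{-\beta}$. This changes $p_{\mathcal C}$ by at most $2^{s+1-\beta}$.

*The algorithm.* Process the gates bottom-up. For each gate $g$, store a distribution on tuples of matrices $M(u)$, with masses that are multiples of $2^{-\beta}$.

1. Form the distribution $\mu_g$ from the stored distributions of the children. It is a point mass at a leaf, a mixture at a sum, and the image of an independent pair at a product.
2. Apply Theorem 9 to the feature vectors of its atoms, with $\ell=2\beta$ and accuracy $\varepsilon/(4s)$.
3. Round the resulting masses to multiples of $2^{-\beta}$ with sum $1$, and store the result.

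The masses of $\mu_g$ are multiples of $2^{-2\beta}$ and its features have absolute value at most $8^s$, so it is $\ell$-bounded. By (1), the dimension is $D=s^{O(1+\min\{h,a\})}$. Every stored distribution has at most $S=(D\beta s/\varepsilon)^{O(1)}$ atoms, which gives the time bound. Every stored atom comes from a tuple derivable at its gate.

*The error.* With probability at least $1-s2^{-\ell}$, all calls to Theorem 9 succeed. Fix their outputs. Let $p_t$ be the probability of $x_c>0$ when the random derivation stops at each occurrence of one of the first $t$ gates and draws independently from its stored distribution.

Let $g$ be the $t$-th gate. The processes defining $p_{t-1}$ and $p_t$ agree outside the occurrences of $g$. Condition on that common part. In the first process, the occurrences are independent samples of $\mu_g$. By Lemma 8, $x_c>0$ is an $\ell$-event in their features. Theorem 9 and the rounding step therefore give
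$$|p_t-p_{t-1}|\le\frac\varepsilon{4s}\,p_{t-1}+2^{-\ell}+2^sS2^{-\beta}.$$

There are at most $s$ gates, so for large enough $\beta$ the total error is at most $\varepsilon p_{\mathcal C}+2^{-d}$. The last $p_t$ can be read from the distribution stored at the output. ∎

### 6.2 Probabilistic inference

**Theorem 14.** There is a randomised algorithm that, given a register program with $p_{\rm acc}>0$, integers $T,d\ge1$ and $\varepsilon\in(0,1)$, runs in time
$$2^{O(k)}\,n^{O(1+\min\{h,r\})}\,(d\log(2T)/\varepsilon)^{O(1)}$$
and, with probability at least $1-2^{-d}$, returns $\tilde p$ with
$$|\tilde p-p|\le\varepsilon p+2^{-d}+2\delta_T.$$

*Proof.* Carry out the construction of Lemma 7. If it yields no run of positive weight, then $\delta_T=1$ and we return $0$. Otherwise $p_{\mathcal C}$ is the probability of $x_c>0$ conditioned on a set of runs of posterior probability at least $1-\delta_T$. Hence $|p_{\mathcal C}-p|\le\delta_T$, and Theorem 13 gives the claim. ∎

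For a non-recursive program, $T=n^n$ gives $\delta_T=0$. In general, $\delta_T$ is at most the posterior expected number of calls divided by $T$, so an exponential bound on this expectation suffices for polynomial time. Some restriction on recursion is to be expected: even without registers, approximating termination probabilities of recursive Markov chains is PosSLP-hard [7].

The theorem also gives posterior probabilities of return values. The probabilities of "the program returns true" and of "it returns true and $x_c>0$" are both instances of $p$, after adding a wrapper that overwrites $x_c$. When $\delta_T$ is negligible, we can therefore condition on a failed assertion, to additive error $\varepsilon$, at a cost polynomial in $\log(1/p)$. Conditioning on all assertions holding has a cost polynomial in $1/(1-p)$.

The next result, proved in Appendix C, shows that the form of Theorem 14 cannot be improved in five respects.

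**Proposition 15.** Suppose $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Consider non-recursive programs with bounded $k$. No randomised algorithm does any of the following.

1. Solve Problem 1 for bounded $h$ in time polynomial in $n$, $d$ and $\log(1/\varepsilon)$.
2. Approximate $p$ within a factor of $2$, in floating-point form, in polynomial time for bounded $h$.
3. Achieve error $(1-p)/4+2^{-d}$ in time polynomial in $n$ and $d$, for bounded $h$.
4. Solve Problem 1 in time polynomial in $n$, $d$ and $1/\varepsilon$ when both $h$ and $r$ are unbounded.
5. Achieve additive error $1/4$ in polynomial time for bounded $r$, if two registers may read each other.

### 6.3 Further applications

**Multi-counter automata.** Consider a finite Markov chain with rational probabilities whose transitions add vectors in $\mathbb Z^c$ to a positive initial vector. All numbers are written in binary, and $c$ is part of the input.

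**Corollary 16.** Let $p$ be the probability that some coordinate ever becomes non-positive. In randomised time polynomial in the input size, $d$ and $1/\varepsilon$, one can approximate $p$ within $\varepsilon p+2^{-d}$.

The proof is in Appendix C. This covers the problem of [2, Theorem 2], because zero tests have no effect until the first counter reaches zero. The algorithm given there is deterministic and, for fixed $c$, depends better on $\varepsilon$. Ours is polynomial in both the size and the dimension.

**Counting accepted words.** Given a nondeterministic automaton over $\{0,1\}$ and a length $L$ in unary, use one register for each pair of a position and a state, holding $1$ if the state is reachable at that position and $0$ otherwise. These values are computed by instructions, and a circuit of arity $1$ chooses the letters uniformly. The acceptance probability is $0$ or at least $2^{-L}$, so Theorem 13 recovers the theorem of [1] that #NFA has a fully polynomial randomised approximation scheme.

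## 7 Conclusion

Bounded treewidth makes approximate inference tractable in the presence of recursion, exponentially long runs and arbitrarily many integer counters. The reason is Theorem 9: for unions of threshold tests, a small summary can be reused exponentially often with small total error.

We have not optimised the exponents, and they are too large for direct implementation. Two questions remain open. One is whether reusable coresets can be constructed deterministically in polynomial time. The other is whether the method extends to programs that branch on their registers a polynomial number of times.

## A Proof of Lemma 7

We allow a gate denoting zero during the construction, and propagate it away at the end. A *call type* is a function together with consistent values of its inputs and outputs. Inputs and outputs each form a clique in the primal graph, so a function has at most $4^{k+1}$ call types.

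**Function bodies.** Suppose that we have a gate for each line of a function and each valuation of that line's variables, with arity depending only on the line. Multiply gates belonging to disjoint sets of lines by interleaving their components in line order. This multiplication is associative and commutative, and it distributes over sums.

Ordinary variable elimination therefore applies. A tree decomposition of width at most $2k+1$ can be found in time $2^{O(k)}n^{O(1)}$ [15], and each line lies within a bag. For a fixed call type, $2^{O(k)}n^{O(1)}$ gates then compute the sum, over all valuations, of the product over all lines.

For lines of kinds (1) and (2), use the empty tuple with the appropriate weight. For kind (3), use the instruction or the empty word, according to the guard. A skipped call gives the empty word if its outputs are all false, and zero otherwise. The gates for executed calls are specified next.

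**Recursion.** We stratify runs by Strahler number, as in Newtonian program analysis [5]. A run without children has *rank* $1$. Otherwise let $j$ be the largest rank of a child. The rank is $j$ if exactly one child attains it, and $j+1$ if several do. A run of rank $j$ has at least $2^{j-1}$ calls.

A run of rank $j$ splits uniquely into a sequence of *steps* followed by a *base*.

- A step has one designated child, in which the sequence continues. Its other children have rank less than $j$.
- A base has only children of rank less than $j$, at least two of which have rank $j-1$. For $j=1$, it has no children.

Let $e=\lceil\log_2T\rceil$. For $j=1,\dots,e+1$ we construct gates $A_j[X]$ of arity $1$ for runs of rank $j$ and call type $X$. Sums of earlier gates $A_{j'}$ express upper bounds on the rank of a child.

The gate $B_j[X]$ for bases uses the body construction and concatenates all components. For $j>1$, sum over the positions of the first two children of rank $j-1$. These two calls must be executed. Other children before the second have rank less than $j-1$, and later children have rank less than $j$.

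The gate $S_j[X,Y]$ for steps sums over the position of the designated child, which must be executed and have call type $Y$. That line receives a pair of empty words, marking a hole. Concatenating on either side of the hole gives arity $2$.

Pairs compose by $(u,v)(u',v')=(uu',v'v)$ and act on words by $(u,v)w=uwv$. Both operations are product patterns. In matrix notation, put
$$A_j=\Big(\prod_{i=0}^{e-1}\big(I+S_j^{2^i}\big)\Big)B_j=\sum_{t<2^e}S_j^{\,t}B_j.$$

Since the decomposition is unique, each run contributes at most once, with its correct weight. A run with at most $T$ calls has rank at most $e+1$, and all its step sequences are shorter than $2^e$, so it does contribute. The output gate sums $A_j[X]$ over all $j$ and all call types of the main function. Repeated squaring gives the stated size and time bounds. ∎

## B Proofs for Section 5

### B.1 Proof of Lemma 10

We use Esseen's inequality [6]. There is an absolute constant $C_0$ such that, for independent real random variables $X_i$ with independent copies $X_i'$, and every interval $J$ of length at least $1$,
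$$\Pr\Big[\sum_iX_i\in J\Big]\le C_0\,|J|\,\Big(\sum_i\mathbb E\min\{1,(X_i-X_i')^2\}\Big)^{-1/2}.\tag{3}$$

Let $B=\{|\max_jY_j|<\Lambda\}$ and $A^+=\{\max_jY_j\ge\Lambda\}\subseteq A$. Outside $B$ we have $|\Psi-\mathbf 1_A|\le2^\ell e^{-\Lambda}\le4^{-\ell}$. It therefore suffices to prove
$$\pi^N(B)\le\varepsilon\pi^N(A^+)+O(4^{-\ell}).\tag{4}$$

**Grouping the samples.** Call test $j$ *spread* if $\lambda_j>2^{-\ell}$. If it is not spread, integrality gives $|Y_j|\ge2^{\ell-1}\ge\Lambda$. If it is spread, then $V_j(\lambda_j)>K/4$, because $K<V_j(\lambda_j/2)\le4V_j(\lambda_j)$.

There is a partition of $\{1,\dots,N\}$ into $G$ groups such that
$$\sum_{i\in g}v_{\tau_{ij}}\ge\frac K{8G}$$
for every group $g$ and every spread test $j$. Indeed, for a uniformly random partition, Chernoff's bound shows that each of these at most $2^\ell G$ conditions fails with probability at most $e^{-K/(32G)}=e^{-C\Lambda^2/32}$. Fix such a partition.

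**Leaving $B$ by resampling.** Let $z,z'\sim\pi^N$ be independent. Let $z^g$ be $z$ with group $g$ taken from $z'$, and put $\Delta_{jg}=Y_j(z^g)-Y_j(z)$.

By admissibility, each of $y_\tau\ge0$ and $y_\tau\le0$ has probability at least $1/2$. Conditioning on $z_i$, we obtain
$$\mathbb E\min\{1,(y_\tau(z_i)-y_\tau(z_i'))^2\}\ge v_\tau/2.$$
For spread $j$, condition on $z$ and apply (3). This gives $\Pr[|\Delta_{jg}|<2\Lambda]\le16C_0/\sqrt C\le1/2$. Since $\Delta_{jg}$ is symmetric, $\Pr[\Delta_{jg}\ge2\Lambda]\ge1/4$.

For fixed $j$, these events are independent over the groups. Hence, except with probability $2^\ell e^{-G/32}$, every spread test has at least $G/8$ groups with $\Delta_{jg}\ge2\Lambda$. If $z\in B$, a test maximising $Y_j(z)$ is spread, and each of its groups with $\Delta_{jg}\ge2\Lambda$ gives $z^g\in A^+$. Thus
$$\pi^N(B)\le\frac8G\sum_g\Pr[z\notin A^+,\ z^g\in A^+]+O(4^{-\ell}).\tag{5}$$

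**Counting boundary edges.** This step follows Kane [14]. Fix $z$ and $z'$, and let $\xi\in\{-1,1\}^G$ choose between them in each group. The event $A^+$ becomes a union $U=\bigcup_jU_j$ of halfspaces in this cube. Choose $\mathbf e_j\in\{-1,1\}^G$ so that $U_j$ is increasing in each $\mathbf e_j(g)\xi(g)$. Put $P_j=U_j\setminus\bigcup_{j'<j}U_{j'}$.

The number $|\partial U|$ of cube edges with exactly one endpoint in $U$ satisfies
$$|\partial U|\le\sum_j\sum_{\xi\in P_j}\langle\mathbf e_j,\xi\rangle.\tag{6}$$
To see this, add the $U_j$ one at a time, and orient the edges by $\mathbf e_j$ at step $j$. An edge with zero or two endpoints in $P_j$ keeps its status. An edge with only its upper endpoint in $P_j$ adds at most one to the boundary. If only its lower endpoint is in $P_j$, then the upper one lies in $U_j\setminus P_j$ and was already covered, so the edge leaves the boundary. Summing over edges gives (6).

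For uniform $\xi$, Hoeffding's inequality gives $\langle\mathbf e_j,\xi\rangle\le\varepsilon G/8$ except with probability $e^{-\varepsilon^2G/128}$. The $P_j$ are disjoint, so
$$2^{-G}|\partial U|\le\frac{\varepsilon G}8\Pr[\xi\in U]+2^\ell Ge^{-\varepsilon^2G/128}.$$

Now average over $z$ and $z'$. For fixed $\xi$, the two sample vectors at $\xi$ and at its $g$-th neighbour have the same joint law as $(z,z^g)$. So the left side becomes the sum in (5), and $\Pr[\xi\in U]$ becomes $\pi^N(A^+)$. This proves (4). ∎

### B.2 Proof of Lemma 11

Put $\omega_0=1-\sum_\tau\omega_\tau$ and $u=\sum_\tau\omega_\tau(e^{y_\tau}-1)$. Then
$$1-f_W=\frac{\omega_0}{1+u},\qquad\frac{W_\tau e^{y_\tau}}{1+H_W}=\frac{\omega_\tau e^{y_\tau}}{1+u}.$$
Write $E_\tau$ for the summand of $E_W$ indexed by $\tau$. Note that $E_\tau\ge\omega_\tau b_\tau^2$.

**(1)** Let $w=\sum_\tau\omega_\tau b_\tau$ and $L_W=1-\omega_0(1-w)$. Since $|w|\le1$, we always have $|f_W-L_W|\le2$. This settles the case $E_W\ge1/100$.

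Suppose $E_W<1/100$. We claim that $\omega_\tau|e^{y_\tau}-1-b_\tau|\le E_\tau$.

- If $|y_\tau|\le1$, use $|e^y-1-y|\le y^2$.
- If $y_\tau<-1$, the left side is at most $\omega_\tau=E_\tau$.
- If $y_\tau>1$, it is at most $\omega_\tau e^{y_\tau}$, which equals $E_\tau$ because $E_\tau<1$.

Thus $|u-w|\le E_W$. Cauchy–Schwarz gives $w^2\le E_W$, so $|u|\le2\sqrt{E_W}\le1/5$. Consequently
$$|f_W-L_W|\le\frac{u^2}{1+u}+|u-w|\le6E_W.$$

**(2)** For every $\tau$ and every atom,
$$\min\{1,\omega_\tau e^{y_\tau}\}\,(b_\tau^2+v_\tau)\le6F_W.\tag{7}$$
If $1+u\le6$, this follows from the summand of $F_W$ indexed by $\tau$. Otherwise, $\omega_0$ and the types with $y_{\tau'}\le1$ together contribute at most $e<3$ to $1+u=\omega_0+\sum_{\tau'}\omega_{\tau'}e^{y_{\tau'}}$. The remaining types have $b_{\tau'}=1$ and contribute at least half of it. Hence $F_W\ge1/2$, while the left side of (7) is at most $2$.

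Now
$$E_\tau\le b_\tau^2\min\{1,\omega_\tau e^{y_\tau}\}+\omega_\tau b_\tau^2.$$
By (7), the first term has expectation at most $6\pi(F_W)$. The second has expectation $\omega_\tau v_\tau$. On the event $y_\tau\ge0$, which has probability at least $1/2$, (7) gives $\omega_\tau v_\tau\le6F_W$. So $\omega_\tau v_\tau\le12\pi(F_W)$. Summing over $\tau$ proves the claim.

**(3)** For $\tau=(\alpha,\lambda)$, the function $E_\tau$ is non-negative and depends only on $z(\alpha)$. It is non-increasing below $q_\alpha$ and non-decreasing above it. Thus $\mu(E_\tau)$ is at least $E_\tau(z)$ times one of the two tail probabilities at $z(\alpha)$, which gives $E_\tau(z)\le\sigma(z)\mu(E_\tau)$. Summing over $\tau$ and using admissibility,
$$\pi(E_W)\le\mu(\sigma)\,\mu(E_W).$$

If $m_1,m_2,\dots$ are the masses of the distinct values of a coordinate, in increasing or in decreasing order, then
$$\sum_i\frac{m_i}{m_1+\dots+m_i}\le1+\ln\frac1{m_1}\le1+\ell.$$
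Therefore $\mu(\sigma)\le2D(\ell+1)$. ∎

### B.3 Proof of Lemma 12

A rational point of an explicitly given rational polytope can be written as a convex combination of vertices in polynomial time [9, Theorem 6.5.11]. Each vertex of our polytope has $O(|\mathcal T|)$ non-zero entries. This gives the bounds on time and support. The draws can be implemented with fair bits at an exponentially small cost in failure probability.

**One value of $W$.** Let $\nu$ be a random vertex, so that $\mathbb E\nu=\mu$. By Lemma 11(1) and (3), both $\nu(f_W-L_W)$ and $\nu(E_W)$ have absolute value $O(D\ell)\,\mu(E_W)$. Moreover, $\nu(L_W)=\mu(L_W)$ by admissibility. Hoeffding's inequality therefore gives
$$|\hat\mu(f_W)-\mu(f_W)|\le\tfrac\eta2\,\mu(E_W),\qquad\hat\mu(E_W)\ge\tfrac12\mu(E_W),\tag{8}$$
except with probability $4\exp(-\Omega(R\eta^2/(D\ell)^2))$. When (8) holds, the left side of its first inequality is at most $\eta\,\pi(E_W)$ for every convex combination $\pi$ of $\mu$ and $\hat\mu$.

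**All values of $W$.** Every atom satisfies $|y_\tau|\le X:=2^{2\ell+1}$. If some $W_\tau>e^{4X}$, then $1-e^{-3X}\le f_W\le1$ on all atoms, and the claim is immediate.

Otherwise, put $\zeta=8^{-\ell}/(C|\mathcal T|)$. Replace each $W_\tau<e^{-4X}$ by $0$, and round the logarithms of the other entries to multiples of $\zeta$. This changes $f_W$ and $E_W$ pointwise by
$$O\big(|\mathcal T|\zeta+|\mathcal T|^2e^{-3X}\big)\le8^{-\ell}/3.$$

There are $2^{O(\ell|\mathcal T|)}$ rounded vectors. For a sufficiently large $R=O(\ell|\mathcal T|(D\ell/\eta)^2)$, (8) holds for all of them with probability at least $1-2^{-\ell-1}$. Undoing the rounding costs at most $8^{-\ell}$. ∎

## C Proofs for Section 6

### C.1 Proof of Proposition 15

For all parts except (4), take a Subset Sum instance with positive integers $a_1,\dots,a_m$ and target $t\le\sum_ia_i$. Let $S=\sum_ia_i\xi_i$ for independent coins $\xi_i\in\{0,1\}$, which are fair unless stated otherwise.

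**(1)** With $\varepsilon=2^{-m-3}$ and $d=m+3$, we would obtain $\Pr[S>t-1]$ and $\Pr[S>t]$ exactly, by rounding. Their difference is $\Pr[S=t]$.

**(2)** Let $\xi_i=1$ with probability $2^{-(m+3)a_i}$. Such a coin is a conjunction of fair coins, and doubling defines it with polynomially many functions of constant size.

If a subset sums to $t$, then $\Pr[S\ge t]\ge2^{-(m+3)t}$. Otherwise, a union bound over subsets gives
$$\Pr[S\ge t]\le2^m\,2^{-(m+3)(t+1)}=\tfrac18\,2^{-(m+3)t}.$$
An approximation within a factor of $2$ separates the two cases.

**(3)** Compute $x_1=S-t$, $x_2=t-S$ and $x_3=\max(x_1,x_2)$. Then $1-p=\Pr[S=t]$, which is $0$ or at least $2^{-m}$. Take $d=m+3$.

**(4)** Take a CNF formula with $c$ clauses, and flip a fair coin for each variable. For $j=1,\dots,c$ and each literal of clause $j$, execute $x_j:=\max(x_j,x_{j-1}+1)$ if the literal is true. Finally subtract $c-1$ from $x_c$. Then $p$ is the fraction of satisfying assignments, and the primal graph has treewidth at most $1$.

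**(5)** Let a round execute $x_1:=x_2$, add a fresh copy of $S-t$ to $x_1$, and then execute $x_2:=\max(x_2,x_1)$. This adds $\max(S-t,0)$ to $x_2$. Each coin is used once, so the round can be written with $r=2$. By doubling, repeat it an exponential number $N$ of times, and then subtract a threshold from $x_2$.

The mean $\phi(t)=\mathbb E\max(S-t,0)$ is a multiple of $2^{-m}$. Use thresholds that are odd multiples of $2^{-m-1}N$. For large enough $N$, Hoeffding's inequality makes $p$ less than $1/8$ or more than $7/8$, according to the side of the threshold on which $N\phi(t)$ lies. Binary search therefore determines $\phi(t)$. Finally,
$$\phi(t-1)-2\phi(t)+\phi(t+1)=\Pr[S=t].\qquad∎$$

### C.2 Proof of Corollary 16

Let $x_j$ be $1$ minus the $j$-th coordinate, and let one further register record the running maximum of all the $x_j$. Repeated squaring of the transition matrix gives a word circuit of arity $1$ for the first $2^e$ steps, of size polynomial in the input size $n$ and in $e$.

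Put $\gamma=2^{-d-1}/c$, and call a number *moderate* if it is at most $2^{(nd)^{O(1)}}$. By Theorem 13, it suffices to find a moderate $T$ such that each $x_j$ first becomes positive after time $T$ with probability at most $\gamma$. We use the standard martingale decomposition for counters, as in [2].

Except with probability $\gamma/4$, the chain enters a bottom strongly connected component in moderate time, and $|x_j|$ is then moderate. Within this component, the Poisson equation writes the change of $x_j$ over $t$ steps as
$$\rho t+M_t+g(s_t)-g(s_0).$$
Here $s_t$ is the current state and $M_t$ is a martingale with $M_0=0$, whose increments depend only on the transition taken. By Cramer's rule, $\rho$, the values of $g$ and these increments are rationals of polynomial bit length. There are three cases.

*Case $\rho\ne0$.* By Azuma's inequality and a union bound over $t$, there is a moderate time after which $x_j$ always has the sign of $\rho$, except with probability $\gamma/2$. It then cannot become positive for the first time later.

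*Case $\rho=0$, with all increments of $M$ zero.* The value of $x_j$ is determined by the state and by the data on entry. All states of the component are visited in moderate time, except with probability $\gamma/2$.

*Case $\rho=0$, with some increment non-zero.* Observe $M$ every $q$ steps, where $q$ is the number of states. From any state, a transition with non-zero increment can be taken within $q$ steps. So there is a moderate $B$ such that each observed increment has absolute value at most $B$ and conditional variance at least $1/B$.

Choose a moderate $a\ge B$ such that $M\ge a$ forces $x_j>0$. Stop when the observed martingale leaves $(-8a/\gamma,a)$. By optional stopping, it leaves at the lower end with probability at most $\gamma/4$, and the expected number of observations is at most $B(9a/\gamma)^2$. By Markov's inequality, $x_j$ becomes positive in moderate time, except with probability $\gamma/2$. ∎
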